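\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{fact*}{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\GWO}{\mathrm{GWO}}
\newcommand{\GWOS}{\mathrm{GWO}^{\Sigma}}
\newcommand{\HB}{\mathrm{HB}}
\newcommand{\HBs}{\mathrm{HB}^{\mathrm{sep}}}
\newcommand{\HBd}{\mathrm{HB}^{\mathrm{df}}}
\newcommand{\CT}{\mathrm{Cpt}}
\newcommand{\CTd}{\mathrm{Cpt}^{\mathrm{df}}}
\newcommand{\LPO}{\mathrm{LPO}_{\R}}
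\newcommand{\LLPO}{\mathrm{LLPO}_{\R}}
\newcommand{\ACA}{\mathrm{ACA}}
\newcommand{\ATR}{\mathrm{ATR}}
\newcommand{\BI}{\mathrm{BI}}
\newcommand{\Z}{\mathrm{Z}_2}
\newcommand{\AC}{\text{$\Sigma^1_1$-$\mathrm{AC}$}}
\newcommand{\DC}{\text{$\Sigma^1_1$-$\mathrm{DC}$}}
\newcommand{\ax}[1]{(\mathrm{#1})}
\DeclareMathOperator{\WO}{WO}
\DeclareMathOperator{\KB}{KB}

\title{The Hahn--Banach theorem in $\CM$ and its extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Weaver's intuitionistic third-order arithmetic $\CM$, even with a global well-ordering $\prec$, is known to extend linear functionals only from separable subspaces. We determine the cost of removing this restriction in the presence of $\prec$. For structures definable in second-order arithmetic, the Hahn--Banach theorem and propositional compactness cost nothing: they hold in an extension of $\CM+\GWO$ whose negative second-order theorems are exactly those of bar induction, and already in a fragment with proof-theoretic ordinal $\varphi(1,\varepsilon_0,0)$. For arbitrary structures, they are equivalent to the decidability of quantification over the reals, and prove the consistency of full second-order arithmetic. This happens already for closed subspaces of $\ell^2$, although without the well-ordering that case has ordinal only $\Gamma_{\varepsilon_0}$. The upper bounds come from a realisability model which contains all reals and builds the well-ordering in the course of computation.
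\end{abstract}

\tableofcontents

\section{Introduction}

Weaver's system $\CM$ \cite{weaver} formalises the view that the natural numbers can be surveyed while the continuum cannot. It is an intuitionistic theory with variables $n,m,\ldots$ for numbers, $X,Y,\ldots$ for sets of numbers (\emph{reals}), and $\bb X,\bb Y,\ldots$ for sets of reals. In the formulation of Wang \cite{wang}, it also has a binary relation $\prec$ on reals, and its axioms are:
\begin{enumerate}[label=$(\arabic*)$]
\item the basic axioms of arithmetic;
\item induction on $\N$ for all formulae;
\item dependent choice for all formulae,
\[\forall n\,\forall X\,\exists Y\,\varphi(n,X,Y)\to\forall X\,\exists Z\,\bigl((Z)_0=X\land\forall n\,\varphi(n,(Z)_n,(Z)_{n+1})\bigr);\]
\item decidable comprehension: $\{n:\varphi\}$ exists if $\forall n\,(\varphi\lor\neg\varphi)$, and $\{X:\varphi\}$ exists if $\forall X\,(\varphi\lor\neg\varphi)$;
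\item decidability of atomic formulae, and numerical omniscience,
\[\forall n\,(\varphi\lor\psi)\to\forall n\,\varphi\lor\exists n\,\psi;\]
\item invariance of $\prec$ and of third-order membership under extensional equality of reals.
\end{enumerate}
As a substitute for the axiom of choice, Weaver proposed a global well-ordering. Following Wang, we write $\GWO$ for the axioms
\begin{enumerate}[label=$(\mathrm{W}\arabic*)$]
\item $\prec$ is a linear ordering;
\item $\forall X\,(\forall Y\prec X\,\varphi(Y)\to\varphi(X))\to\forall X\,\varphi(X)$, for all formulae $\varphi$;
\item $\forall X\,\exists Z\,\forall Y\prec X\,\exists n\ Y=(Z)_n$.
\end{enumerate}
We write $\GWOS$ when $\ax{W2}$ is restricted to formulae $\exists Z\,\tuple{X,Z}\in\bb A$.

Wang \cite{wang} showed that $\CM$ has ordinal $\varphi_{\varepsilon_0}(0)$ and that $\CM+\GWO$ has the Bachmann--Howard ordinal. The latter is also the ordinal of $\mathrm{CZF}$ with numerical omniscience, by Rathjen \cite{rathjen}. Wang also derived Zorn's lemma and the existence of bases from $\GWO$, both under decidability hypotheses.

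The test case for this programme is the Hahn--Banach theorem. Weaver proves it in $\CM$ for a separable subspace of a separable space \cite[Theorem 3.72]{weaver}. He notes that the well-ordering allows the ambient space to be non-separable, but the subspace has to remain separable. Can a conceptualist have the whole theorem?

The answer turns on whether the data may refer to $\prec$. Let $\HB$ be the general Hahn--Banach theorem, and let $\CT$ be the compactness theorem for propositional theories with one variable for each real. Let $\HBd$ and $\CTd$ be their restrictions to structures defined, with real parameters, by formulae without $\prec$ or third-order variables. This covers $\ell^\infty$, the space of operators on $\ell^2$, and all their definable subspaces. Let $\HBs$ be the Hahn--Banach theorem for \emph{arbitrary} subspaces of separable normed spaces.

We compare theories by their \emph{negative} second-order theorems, defined in Section~\ref{sec:conv}. Every second-order sentence is classically equivalent to a negative one, and the negative theorems determine the proof-theoretic ordinal.

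\begin{theorem}\label{thm:A}
There are axioms $\ax{W4}$ and $\ax A$ such that $\CM+\GWOS+\ax{W4}+\ax A$ proves $\HBd$ and $\CTd$, and:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\CM+\GWO+\ax{W4}+\ax A$ has the same negative theorems as the classical theory $\BI$ of bar induction;
\item $\CM+\GWOS+\ax{W4}+\ax A$ has the same negative theorems as $\ATR+\DC$, and hence has ordinal $\varphi(1,\varepsilon_0,0)$.
\end{enumerate}
In particular, $\HBd$ and $\CTd$ do not raise the ordinal of $\CM+\GWO$.
\end{theorem}

\begin{theorem}\label{thm:B}
$\CM+\HBs$ has the same negative theorems as $\ATR$, and hence has ordinal $\Gamma_{\varepsilon_0}$.
\end{theorem}

Thus the well-ordering and $\HBs$ are each of modest strength. Together they make the continuum surveyable.

\begin{theorem}\label{thm:C}
Over $\CM+\GWOS$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the Hahn--Banach theorem for closed subspaces of $\ell^2$;
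\item $\HB$;
\item $\CT$;
\item every vector space, over any field, has a basis;
\item $\LLPO$: if $\bb A$ and $\bb B$ are not both inhabited, then $\bb A$ is empty or $\bb B$ is empty;
\item $\LPO$: every third-order set is inhabited or empty.
\end{enumerate}
Each of them implies all of classical second-order arithmetic $\Z$, as well as its consistency.
\end{theorem}

Theorem~\ref{thm:C} is proved in Sections~\ref{sec:principles} and~\ref{sec:collapse}, and Theorems~\ref{thm:A} and~\ref{thm:B} in Sections~\ref{sec:definable} and~\ref{sec:model}. The model of \cite{wang} cannot serve for the upper bounds: its reals are the hyperarithmetic sets, whereas $\HBd$ implies arithmetical transfinite recursion. We keep Wang's idea of using $\Sigma^1_1$-definable partial functions as realisers, but let them act on all reals and carry a growing initial segment of $\prec$ as a state.

Several ingredients have precedents. For countably presented subspaces, the Hahn--Banach theorem was related to weak K\"onig's lemma by Brown and Simpson \cite{bs}, and to the numerical analogue of $\LLPO$ by Ishihara \cite{ishihara}. Kreuzer \cite{kreuzer} eliminated ultrafilters on $\N$ from weak higher-order systems. Normann and Sanders \cite{ns} showed that uncountable compactness can combine with comprehension to produce unexpected strength. The link between analytic separation and the search for a unique witness appears in Kihara, Marcone and Pauly \cite{kmp}. Realisability was combined with a generic well-ordering of the reals, over classical set theory, by Krivine \cite{krivine}, and realisers with a growing state are studied in \cite{cat}.

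\section{Extension principles over \texorpdfstring{$\CM$}{CM}}
\label{sec:principles}

\subsection{Conventions}
\label{sec:conv}

We add symbols for pairs $\tuple{X,Y}$ and slices $(Z)_n$ to the language. Real numbers are Dedekind cuts. Third-order functions are given by their graphs. Countable choice follows from (3), and by (5) the decidable formulae are closed under connectives and number quantifiers.

A \emph{$\Sigma$-formula} has the form $\exists Y\,\theta$ with $\theta$ decidable. By (4), $\GWOS$ includes induction along $\prec$ for all of these. Up to equivalence, they are closed under $\land$, $\lor$, number quantifiers, existential real quantifiers, and implications with a decidable antecedent.

A formula is \emph{second-order} if it contains neither $\prec$ nor third-order variables. It may have number and real parameters. A third-order set is \emph{definable} if it equals $\{X:\varphi(X)\}$ for a second-order $\varphi$. \emph{Arithmetic} formulae are second-order formulae without real quantifiers. \emph{Negative} formulae are built from arithmetic ones by $\land$, $\to$, $\neg$, $\forall n$ and $\forall X$. An example is $\WO(R)$, which says that $R$ is a linear ordering of a subset of $\N$ and that every $R$-progressive real contains its field. The ordinal of a theory is the supremum of the order types of the primitive recursive $R$ for which it proves $\WO(R)$.

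Classical theories are as in Simpson \cite{simpson}, and always include full induction.

\begin{lemma}\label{lem:neg}
Let $\Lambda$ be a set of negative sentences. Every negative theorem of $\ACA+\Lambda$ is provable in $\CM+\Lambda$.
\end{lemma}

\begin{proof}
Apply the G\"odel--Gentzen translation. Since arithmetic formulae are decidable, every negative formula is equivalent to its translation. The translations of induction and arithmetical comprehension follow from (2) and (4).
\end{proof}

Trees always contain the empty string. For a tree $T$ on $2\times\N$, put
\[T(X)=\{\sigma:(X{\restriction}|\sigma|,\sigma)\in T\}.\]
We use two facts from \cite[V.1]{simpson}. First, for arithmetic $\theta$ there is a \emph{normal form tree} $T$, depending arithmetically on the parameters, such that $\exists Y\,\theta(X,Y)$ holds exactly when $T(X)$ has a path. Secondly, a tree $U$ has no path exactly when its Kleene--Brouwer ordering $\KB(U)$ is a well-ordering. Both hold in $\CM$ by Lemma~\ref{lem:neg}. For the first, one uses that witnesses and paths are obtained from each other by explicit arithmetic operations.

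Let $\ax{TR}$ be the scheme stating that, if $\WO(R)$, then every recursion along $R$ with an arithmetic step has a solution. It implies the negative form of the corresponding classical axiom. Hence $\CM+\ax{TR}$ proves all negative theorems of $\ATR$.

\subsection{From compactness to the Hahn--Banach theorem}

\begin{definition}
$\HB$ states: if $\bb E$ is a real vector space, $\bb p:\bb E\to\R$ is sublinear, $\bb E_0$ is a subspace, and $\bb f_0:\bb E_0\to\R$ is linear with $\bb f_0\le\bb p$, then $\bb f_0$ has a linear extension $\bb f\le\bb p$ to $\bb E$. $\HBs$ is the case where $\bb p$ is a norm for which $\bb E$ has a dense sequence. A subspace is \emph{closed} if it contains the limits of its convergent sequences.
\end{definition}

\begin{definition}
A \emph{sentence} is a finite propositional formula in variables $P_X$, one for each real $X$, coded canonically by a real. A class of sentences is \emph{consistent} if no finite conjunction of its members is unsatisfiable. A \emph{model} of the class is a third-order set $\bb M$ such that all its members hold when $P_X$ is read as $X\in\bb M$. $\CT$ states that every consistent third-order set of sentences has a model.
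\end{definition}

$\HBd$ and $\CTd$ are the schemes obtained by requiring all the given sets and functions to be definable. No such requirement is placed on $\bb f$ or $\bb M$.

$\CT$ also applies to a class $\{S:\exists Y\,\theta(S,Y)\}$ with $\theta$ decidable, because this class has the same models as the set $\{S\land(P_Y\lor\neg P_Y):\theta(S,Y)\}$. The same holds for $\CTd$ when $\theta$ is second-order.

\begin{proposition}[$\CM$]\label{prop:hb}
$\CT$ implies $\HB$, $\CTd$ implies $\HBd$, and $\LLPO$ implies $\HBs$.
\end{proposition}

\begin{proof}
In the first two cases let $D=\bb E$. In the third let $D$ be the $\Q$-span of a dense sequence. Use variables $P(x,r)$ for $x\in D$ and $r\in\Q$, and let $\Theta$ consist of:
\begin{enumerate}[label=(\alph*)]
\item $\neg P(x,r)$, when $r>\bb p(x)$;
\item $P(x,r)$, when $r<\bb f_0(y)-\bb p(y-x)$ for some $y\in\bb E_0$;
\item $P(x,r)\to P(x,r')$, when $r'<r$;
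\item $P(x,r)\land P(x',r')\to P(x+x',r+r')$, and the same with all three variables negated.
\end{enumerate}
This class is given by a $\Sigma$-formula, which is second-order if the data are definable.

To check consistency, take finitely many members of $\Theta$, with a witness $y$ for each one of type (b). Let $V_0$ be the $\Q$-span of the witnesses, and $V$ the $\Q$-span of all vectors involved. These spaces are countable, so we can tabulate $\bb p$ on $V$ and $\bb f_0$ on $V_0$. The usual one-dimensional extension step, performed over $\Q$, then takes only suprema of bounded sequences. Finitely many steps give a $\Q$-linear $h\le\bb p$ on $V$ that extends $\bb f_0{\restriction}V_0$. Reading $P(x,r)$ as $r<h(x)$ satisfies the chosen sentences.

In the first two cases, $\Theta$ therefore has a model. In the third, enumerate its countably many variables. For a binary string $\sigma$, let $I(\sigma)$ be the $\Sigma$-statement that finitely many members of $\Theta$ contradict the assignment $\sigma$ to the first $|\sigma|$ variables. We have $I(\sigma0)\land I(\sigma1)\to I(\sigma)$. By $\LLPO$ and induction, there is for each $n$ a string $\sigma_n$ of length $n$ with $\neg I(\sigma_n)$. Choose such a sequence. It has an arithmetically defined accumulation point in $2^\N$, and this gives a model.

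Given a model, put $g(x)=\sup\{r:P(x,r)\text{ holds}\}$ for $x\in D$. The supremum exists by (a) and by (b) with $y=0$. By (c) and (d), $g$ is additive. By (a) and (b),
\[\bb f_0(y)-\bb p(y-x)\le g(x)\le\bb p(x)\qquad(y\in\bb E_0).\]
In the first two cases let $\bb f=g$. In the third let $\bb f$ be the continuous extension of $g$, which is additive and satisfies the same inequalities on $\bb E$. Taking $x=y$ gives $\bb f_0\le\bb f$ on $\bb E_0$, and replacing $y$ by $-y$ gives equality. Finally, for $\lambda\in\R$ and $r\in\Q$,
\[\bb f(\lambda x)-r\,\bb f(x)=\bb f((\lambda-r)x)\le|\lambda-r|\max(\bb p(x),\bb p(-x)).\]
Letting $r\to\lambda$, and doing the same for $-x$, shows that $\bb f(\lambda x)=\lambda\,\bb f(x)$.
\end{proof}

\subsection{Unique witnesses}

A norming functional on Hilbert space determines the vector that it norms. This turns the Hahn--Banach theorem into a search procedure.

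\begin{proposition}[$\CM$]\label{prop:search}
Assume the Hahn--Banach theorem for closed subspaces of $\ell^2$. If $\bb A$ has at most one element, then there is a real $X^*$ such that every $X\in\bb A$ equals $X^*$. For definable $\bb A$, a definable instance of the assumption suffices.
\end{proposition}

\begin{proof}
Define a unit vector $v_X$ by $v_X(0)=2^{-1/2}$ and $v_X(n+1)=\pm2^{-(n+2)/2}$, with positive sign exactly when $n\in X$. Let
\[\bb E_0=\{0\}\cup\{\lambda v_X:\lambda\in\R,\ X\in\bb A\}.\]
Membership is decidable, because a non-zero $x=\lambda v_X$ determines $\lambda=\sqrt2\,x(0)$ and $X=\{n:x(0)x(n+1)>0\}$. Given a sequence in $\bb E_0$, numerical omniscience shows that either all its terms vanish, or one of them exhibits the element of $\bb A$ and all lie on the corresponding line. Hence $\bb E_0$ is a closed subspace.

The functional $\bb f_0(x)=\sqrt2\,x(0)$ satisfies $|\bb f_0(x)|=\|x\|$ on $\bb E_0$. Let $\bb f\le\|\cdot\|$ extend it, and let $w(n)$ be the value of $\bb f$ on the $n$-th standard basis vector. Applying $\bb f$ to truncations of $w$ gives $\|w\|\le1$, and by continuity $\bb f(x)$ is the inner product of $w$ and $x$. If $X\in\bb A$, then $\bb f(v_X)=1$, so
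\[\|w-v_X\|^2=\|w\|^2-2+1\le0.\]
Thus $X^*=\{n:w(n+1)>0\}$ is as required.
\end{proof}

\begin{corollary}[$\CM$]\label{cor:tr}
Each of $\HBs$ and $\HBd$ implies $\ax{TR}$.
\end{corollary}

\begin{proof}
Assume $\WO(R)$. For $a$ in the field of $R$, let $\bb A_a$ be the definable set of solutions of the given recursion on $\{b:b\le_Ra\}$. It has at most one element. Choose $X^*_a$ as in Proposition~\ref{prop:search}, for all $a$ simultaneously. If $X^*_b\in\bb A_b$ for all $b<_Ra$, then the union of these solutions, extended by one step, belongs to $\bb A_a$. It therefore equals $X^*_a$. By arithmetic induction along $R$, we have $X^*_a\in\bb A_a$ for all $a$, and the union of the $X^*_a$ solves the recursion.
\end{proof}

\section{Extension principles with a global well-ordering}
\label{sec:collapse}

\subsection{Lindenbaum's lemma}

The well-ordering produces a model whenever logical consequence from the theory is decidable.

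\begin{proposition}[$\CM+\GWOS$]\label{prop:lind}
Every consistent third-order set $\bb T$ of sentences that is closed under propositional consequence has a model.
\end{proposition}

\begin{proof}
An \emph{approximation up to $X$} is a pair $Z,V$ with two properties. First, every $Y\preceq X$ is a slice of $Z$. Secondly, write $L_m$ for $P_{(Z)_m}$ if $m\in V$, and for its negation otherwise. Whenever $(Z)_n\preceq X$, we require
\begin{equation}\label{eq:rec}
n\in V\iff
\begin{gathered}
(C\to P_{(Z)_n})\in\bb T\text{ for some finite conjunction $C$}\\
\text{of literals $L_m$ with }(Z)_m\prec(Z)_n.
\end{gathered}
\end{equation}
This notion is decidable, since $\ax{W3}$ reduces quantifiers bounded by $\prec$ to number quantifiers.

By $\ax{W2}$ for a decidable formula, approximations up to $X$ and up to $X'$ assign the same value to every $P_Y$ with $Y\preceq X$ and $Y\preceq X'$. Existence is a $\Sigma$-statement, which we prove by induction on $X$. Enumerate the $Y\preceq X$ by $\ax{W3}$, and choose an approximation up to each $Y\prec X$ by countable choice. These agree with one another, and \eqref{eq:rec} supplies the remaining value.

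It follows that ``some approximation up to $X$ makes $P_X$ true'' is decidable. Let $\bb M$ be the set it defines. We claim that $\neg C\notin\bb T$ for every finite conjunction $C$ of literals true in $\bb M$. For the empty conjunction this is consistency. The claim restricted to indices $\preceq X$ is decidable, so we may use induction on the greatest index $X$ in $C$. Write $C$ as $C'\land L$, where $L$ has index $X$ and $C'$ has smaller indices.
\begin{itemize}
\item If $L$ is $\neg P_X$, then $\neg C$ is equivalent to $C'\to P_X$, which is not in $\bb T$ by \eqref{eq:rec}.
\item If $L$ is $P_X$, then $(C''\to P_X)\in\bb T$ for a true conjunction $C''$ with smaller indices. So $\neg C\in\bb T$ would give $\neg(C'\land C'')\in\bb T$, contrary to the inductive hypothesis.
\end{itemize}
If some $S\in\bb T$ were false in $\bb M$, then the conjunction $C$ of the true literals in the variables of $S$ would satisfy $\neg C\in\bb T$. So $\bb M$ is a model.
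\end{proof}

\subsection{Surveying the continuum}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(i)$\Rightarrow$(vi). Given $\bb A$, let
\[\bb A'=\{X\in\bb A:\forall Y\prec X\ Y\notin\bb A\}.\]
This set exists by $\ax{W3}$ and has at most one element by $\ax{W1}$. If it is empty, then so is $\bb A$, by $\ax{W2}$. Take $X^*$ for $\bb A'$ from Proposition~\ref{prop:search}. If $X^*\in\bb A'$, then $\bb A$ is inhabited. Otherwise $\bb A'$ is empty.

(vi)$\Rightarrow$(iii). By $\LPO$ and (4), the decidable formulae are closed under real quantifiers. So the consequences of a third-order set of sentences form a third-order set, and Proposition~\ref{prop:lind} applies.

Proposition~\ref{prop:hb} gives (iii)$\Rightarrow$(ii) and (v)$\Rightarrow$(i). The implications (ii)$\Rightarrow$(i) and (vi)$\Rightarrow$(v) are immediate.

(vi)$\Rightarrow$(iv). The vectors outside the span of their $\prec$-predecessors form a third-order set. It is independent, as one sees by considering the greatest vector in a dependence. It spans by $\ax{W2}$.

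(iv)$\Rightarrow$(vi). Let $\bb K$ be the field of rational functions over $\Q$ in a variable $t$ and variables $u_X$, one for each real. Its elements have canonical codes, since finitely many reals can be sorted lexicographically. Let $\bb F$ consist of the constants and of the symmetric functions of $t$ and $u_X$, for $X\in\bb A'$. A non-constant function of this kind involves $u_X$. Hence membership in $\bb F$ is decidable, and $\bb F$ is a subfield. If $X\in\bb A'$, then
\[t^2-(t+u_X)\,t+t\,u_X=0\]
is a dependence of $1,t,t^2$ over $\bb F$. Conversely, any such dependence has a non-constant coefficient, which exhibits an element of $\bb A'$. Given a basis of $\bb K$ over $\bb F$, Gaussian elimination on coordinates decides whether these three vectors are dependent. So it decides whether $\bb A'$, and hence $\bb A$, is inhabited.

Finally, assume (vi). Every formula without third-order quantifiers is decidable, so $\Z$ follows from (4). Call a third-order set an \emph{$n$-satisfaction set} if it obeys Tarski's clauses for the second-order formulae with at most $n$ logical symbols. Such sets exist for every $n$, by induction: the clause for a real quantifier is decidable, so (4) provides the next set. Any two of them agree where both apply, again by induction. They therefore define a decidable satisfaction predicate for all second-order formulae. The axioms of $\Z$ are true by (1), (2) and (4), and classical inferences preserve truth. Induction on derivations shows that $\Z$ is consistent.
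\end{proof}

The step (i)$\Rightarrow$(vi) uses $\ax{W2}$ only for decidable formulae. It thus applies to the weak fragment of $\GWO$ which Wang interprets in $\ATR$ \cite[Section 6]{wang}. The equivalence with (iv) shows the price of dropping the decidability hypothesis from his theorem on bases \cite[Corollary 3.3]{wang}.

Moreover, to obtain $\Z$ it is enough to assume (i) for subspaces defined by formulae that may contain $\prec$ but no third-order variables. Indeed, if $\bb A$ has such a definition, so do $\bb A'$ and the subspace built from it, and decidability follows by induction on formulae. So the exclusion of $\prec$ from the definitions in $\HBd$ is essential to Theorem~\ref{thm:A}.

\section{Axiomatising the definable instances}
\label{sec:definable}

\subsection{The length of the well-ordering}

Axiom $\ax{W3}$ says that $\prec$ is no longer than $\omega_1$. Our first new axiom says that it is no shorter. The second says that decidable second-order properties are analytic.
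\begin{enumerate}
\item[$\ax{W4}$] $\WO(R)\to\exists Z\,\forall i,j\,\bigl(i<_Rj\to(Z)_i\prec(Z)_j\bigr)$.
\item[$\ax A$] For every second-order formula $\varphi$, with $T$ ranging over trees on $2\times\N$,
\[\forall X\,(\varphi(X)\lor\neg\varphi(X))\to\exists T\,\forall X\,\bigl(\neg\varphi(X)\leftrightarrow T(X)\text{ has no path}\bigr).\]
\end{enumerate}

\begin{proposition}\label{prop:lower}
$\CM+\GWOS+\ax{W4}$ proves $\ax{TR}$ and all negative theorems of $\ATR+\DC$. With $\GWO$ in place of $\GWOS$, it proves all negative theorems of $\BI$.
\end{proposition}

\begin{proof}
Suppose that $Z$ embeds a linear ordering $R$ into $\prec$. If $\psi(i)$ is $R$-progressive, then
\[\forall i\in\operatorname{field}(R)\,\bigl(X=(Z)_i\to\psi(i)\bigr)\]
is $\prec$-progressive in $X$, and it is a $\Sigma$-formula if $\psi$ is. So $\GWO$ gives induction along $R$ for all formulae, and $\GWOS$ gives it for $\Sigma$-formulae. Together with $\ax{W4}$ and Lemma~\ref{lem:neg}, this proves the claim about $\BI$.

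Now assume only $\GWOS+\ax{W4}$. The existence of a solution of an arithmetic recursion up to $i$ is a $\Sigma$-statement. It is progressive, by uniqueness and countable choice, so $\ax{TR}$ holds. By the first paragraph and $\ax{W4}$, a linear ordering satisfies $\WO$ exactly when it embeds into $\prec$. Through Kleene--Brouwer orderings, every $\Pi^1_1$-formula is therefore equivalent to a $\Sigma$-formula. This gives $\Pi^1_1$ transfinite induction along all well-orderings. That scheme is negative, and it is classically equivalent to $\DC$ \cite[Theorem VIII.5.12]{simpson}. Lemma~\ref{lem:neg} completes the proof.
\end{proof}

\subsection{Decidable enlargements of analytic theories}

We cannot decide the consequences of a given theory. For an analytic theory, however, we can pass to a larger one whose consequences are decidable. The argument is an explicit version of the reflection method of descriptive set theory \cite[Section 35.C]{kechris}.

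\begin{definition}
Let $U$ be a tree and $R$ a well-ordering. By recursion along $R$, let $H_a$ be the set of $\sigma\in U$ all of whose immediate successors in $U$ lie in $\bigcup_{b<_Ra}H_b$. We call $U$ \emph{$R$-bounded} if its root lies in some $H_a$.
\end{definition}

Under $\ax{TR}$, the hierarchy $(H_a)_a$ exists and is unique, so this property is decidable. Write $U_1\otimes\dots\otimes U_m$ for the tree of tuples of nodes of equal length. The next lemma holds, with the same proof, in $\CM+\ax{TR}$ and in $\ATR$.

\begin{lemma}\label{lem:rank}
Let $R$ be a well-ordering.
\begin{enumerate}[label=\textup{(\alph*)}]
\item An $R$-bounded tree has no path.
\item If some map $h:U_1\otimes\dots\otimes U_m\to R$ decreases strictly along extensions, then some $U_i$ is $R$-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), fix a path. By induction on $a$, no member of $H_a$ lies on it.

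For (b), let $H^i$ be the hierarchy for $U_i$. We show by induction on $a$ that $h(\sigma_1,\dots,\sigma_m)=a$ implies $\sigma_i\in H^i_a$ for some $i$. Otherwise each $\sigma_i$ has an immediate successor $\sigma_i'\notin\bigcup_{b<_Ra}H^i_b$, and the inductive hypothesis fails at $h(\sigma'_1,\dots,\sigma'_m)<_Ra$. Apply this to the tuple of roots.
\end{proof}

For a tree $T$ on $2\times\N$, let $\Theta_T$ be the class of sentences $S$ such that $T(S)$ has a path.

\begin{proposition}[$\CM+\ax{TR}$]\label{prop:enlarge}
If $\Theta_T$ is consistent, then it is contained in a consistent third-order set of sentences closed under consequence.
\end{proposition}

\begin{proof}
We first define arithmetic operations $T\mapsto R(T)$ and $T\mapsto T'$ on all trees. For $m\ge1$, let $V_m$ be the normal form tree for the statement that the $m$ reals interleaved in a given real are sentences with an unsatisfiable conjunction. Consider the tuples
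\[(m;\ \xi_1,\dots,\xi_m;\ \sigma_1,\dots,\sigma_m;\ \rho)\]
in which all strings have a common length $k$, each $(\xi_i,\sigma_i)$ lies in $T$, and $(\xi,\rho)\in V_m$, where $\xi$ consists of the first $k$ digits of the interleaving of the $\xi_i$. Order the tuples with the same $m$ by extension, and add a common root. Let $R(T)$ be the Kleene--Brouwer ordering of the resulting tree.

Let $D_T$ be the class of sentences $S$ for which there exists a hierarchy for $T(S)$ along $R(T)$ in which the root never appears. The class of consequences of $D_T$ is $\Sigma^1_1$ in $T$. Let $T'$ be its normal form tree.

Suppose that $\Theta_T$ is consistent. A path through the tree of tuples would give finitely many members of $\Theta_T$ with an unsatisfiable conjunction. So $R(T)$ is a well-ordering. Hence $D_T$ is decidable, and it contains $\Theta_T$ by Lemma~\ref{lem:rank}(a).

We claim that $D_T$ is consistent. Let $S_1\land\dots\land S_m$ be unsatisfiable, and let $W$ be a path witnessing this for $V_m$. The map
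\[(\sigma_1,\dots,\sigma_m)\longmapsto(m;\ S_1{\restriction}k,\dots,S_m{\restriction}k;\ \sigma_1,\dots,\sigma_m;\ W{\restriction}k),\qquad k=|\sigma_1|,\]
from $T(S_1)\otimes\dots\otimes T(S_m)$ to $R(T)$ is strictly decreasing. By Lemma~\ref{lem:rank}(b), some $S_i$ is outside $D_T$. This proves the claim, and so $\Theta_{T'}$ is consistent too.

Use (3) to form the sequence $T_0=T$, $T_{n+1}=T_n'$. By induction, each $\Theta_{T_n}$ is consistent, each $D_{T_n}$ is decidable, and
\[\Theta_{T_n}\subseteq D_{T_n}\subseteq\Theta_{T_{n+1}}.\]
The union of the $D_{T_n}$ is decidable by numerical omniscience, so it is a third-order set. Any finitely many of its members lie in a single $D_{T_n}$. It is therefore consistent and closed under consequence.
\end{proof}

\begin{corollary}\label{cor:df}
$\CM+\GWOS+\ax{W4}+\ax A$ proves $\CTd$ and $\HBd$.
\end{corollary}

\begin{proof}
Let the second-order formula $\varphi$ define a consistent third-order set of sentences. Then $\varphi$ is decidable, and we take $T$ from $\ax A$. Every member of $\Theta_T$ satisfies $\neg\neg\varphi$, hence $\varphi$. So $\Theta_T$ is consistent, and it has a model $\bb M$ by Propositions~\ref{prop:lower}, \ref{prop:enlarge} and~\ref{prop:lind}. If a sentence $S$ is false in $\bb M$, then $T(S)$ has no path, so $\neg\varphi(S)$. As truth in $\bb M$ is decidable, $\bb M$ is a model of $\{S:\varphi(S)\}$. This proves $\CTd$, and $\HBd$ follows by Proposition~\ref{prop:hb}.
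\end{proof}

\section{An ordinal analysis of the extensions}
\label{sec:model}

In this section we reason classically, in $\ATR$ unless a stronger theory is named.

\begin{fact*}
$\ATR$ proves $\AC$ \cite[Theorem V.8.3]{simpson} and $\Sigma^1_1$ transfinite induction \cite{simpson82}. $\DC$ proves $\Pi^1_1$ transfinite induction \cite[Theorem VIII.5.12]{simpson}. $\BI$ proves $\ATR$ \cite[Corollary VII.2.19]{simpson}.
\end{fact*}

\subsection{Programs and states}

A \emph{program} is a real that codes a binary $\Sigma^1_1$ relation on reals, by means of an index and a real parameter. We call $c$ an \emph{output} of the program on $b$ if $(b,c)$ is in the relation. The program \emph{returns} $c$ if $c$ is its only output on $b$.

Arithmetic operations, definitions by cases, and calls of programs supplied as inputs all give programs. So does composition, and a composite returns the expected value whenever each successive call returns. The code of a program depends arithmetically on its parameters, so programs can return programs. By $\AC$, we may use number quantifiers freely when defining programs.

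\begin{definition}
A \emph{state} $s$ is a real coding a countable set $|s|$ of reals together with a well-ordering $<_s$ of that set. We write $s\sqsubseteq t$ if $(|s|,<_s)$ is an initial segment of $(|t|,<_t)$.
\end{definition}

Being a state is $\Pi^1_1$, and $\sqsubseteq$ is an arithmetic preorder. We use two arithmetic operations on states. The state $s+X$ is obtained by placing $X$ on top of $s$, unless it is already present. The \emph{union} of a coded countable $\sqsubseteq$-chain is a state, because each member of the chain is an initial segment of it.

We say that $a(t,b)$ \emph{yields $c$ at $u$} if the program $a$ returns $\tuple{u,c}$ on $\tuple{t,b}$ and $u\sqsupseteq t$ is a state. A property of states is \emph{persistent} if it passes from $s$ to every state $t\sqsupseteq s$.

We shall also need a \emph{static} variant. It has only one state, a fixed code of the empty ordering, and both operations return that state. Everything up to the end of Section~\ref{sec:realcm} applies to both variants.

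\begin{lemma}[Iteration]\label{lem:iter}
Let $R$ be a well-ordering, $t$ a state and $g$ a program. Let $\mathcal P_j(u,(c_k)_{k\le_Rj})$ be a formula that is persistent in $u$. Suppose that, whenever $v\sqsupseteq t$ is a state and $(c_k)_{k<_Rj}$ satisfies $\mathcal P_k$ at $v$ for all $k<_Rj$, the call $g(v,\tuple{j,(c_k)_{k<_Rj}})$ yields some $c_j$ at a state where $\mathcal P_j$ holds.

Then a fixed program, started in state $t$ on $\tuple{g,R}$, yields a family $(c_j)_j$ at a state where every $\mathcal P_j$ holds. This is provable:
\begin{enumerate}[label=\textup{(\alph*)}]
\item in $\ATR$, if $R$ is the usual ordering of $\N$;
\item in $\ATR+\DC$, if $\mathcal P$ is $\Pi^1_1$;
\item in $\BI$, in general.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{run} on an initial segment of $R$ is a family $(u_j,c_j)_j$ such that each $\tuple{u_j,c_j}$ is an output of $g$ on $\tuple{t_j,\tuple{j,(c_k)_{k<_Rj}}}$. Here $t_j$ is the result of applying the union operation to $t$ and $(u_k)_{k<_Rj}$. Being a run is $\Sigma^1_1$.

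We first prove by induction on $j$ that there is at most one run on $\{k:k\le_Rj\}$, and that in any such run $u_j$ is a state which extends $t$ and all earlier $u_k$, and at which $\mathcal P_j$ holds. By the inductive hypothesis, the part of the run below $j$ is uniquely determined and $t_j$ is a state. By persistence, all earlier $\mathcal P_k$ hold at $t_j$. The assumption on $g$ then gives the claim for $j$. If $\mathcal P$ is $\Pi^1_1$, so is the statement proved by this induction.

Next we prove, by a $\Sigma^1_1$ induction, that a run on $\{k:k\le_Rj\}$ exists. By $\AC$ and uniqueness, the earlier runs combine into one, and the assumption on $g$ extends it by one step.

Combining runs once more gives a unique run on all of $R$. The required program outputs the union of $t$ and the states of a full run, together with the values of that run.
\end{proof}

\subsection{Realisability of \texorpdfstring{$\CM$}{CM}}
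\label{sec:realcm}

At every state, the first-order objects are all numbers and the second-order objects are all reals. A \emph{third-order object at $s$} is a program $d$ with the following property. For all states $t\sqsupseteq s$ and all $X$, the call $d(t,X)$ yields some $i\in\{0,1\}$ at some $u$, and $d(v,X)$ yields this same $i$ for every state $v\sqsupseteq u$. Thus $d$ may extend the state in order to answer a question, but can never revise an answer.

We define $s\Vdash a:\varphi$ for formulae whose parameters are objects at $s$. Atomic arithmetic formulae are realised, by any $a$, exactly when they are true. Nothing realises $\bot$, and $\neg\varphi$ means $\varphi\to\bot$. In the remaining clauses, $t$ ranges over states and $\xi$ is a variable of any sort.
\begin{itemize}
\item $s\Vdash a:X\prec Y$ if $X,Y\in|s|$ and $X<_sY$.
\item $s\Vdash a:X\in d$ if $d(t,X)$ yields $1$ for all $t\sqsupseteq s$.
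\item $s\Vdash\tuple{b,c}:\varphi\land\psi$ if $s\Vdash b:\varphi$ and $s\Vdash c:\psi$.
\item $s\Vdash\tuple{i,c}:\varphi_0\lor\varphi_1$ if $i\in\{0,1\}$ and $s\Vdash c:\varphi_i$.
\item $s\Vdash\tuple{b,c}:\exists\xi\,\varphi(\xi)$ if $b$ is an object of that sort at $s$ and $s\Vdash c:\varphi(b)$.
\item $s\Vdash a:\varphi\to\psi$ if, whenever $t\sqsupseteq s$ and $t\Vdash b:\varphi$, the call $a(t,b)$ yields some $c$ at some $u$ with $u\Vdash c:\psi$.
\item $s\Vdash a:\forall\xi\,\varphi(\xi)$ if, whenever $t\sqsupseteq s$ and $b$ is an object of that sort at $t$, the call $a(t,b)$ yields some $c$ at some $u$ with $u\Vdash c:\varphi(b)$.
\end{itemize}
Being an object and being a realiser are persistent. A negation $\neg\varphi$ is realised at $s$, by anything, exactly when $\varphi$ is realised at no extension of $s$.

Call a sequent $\Gamma\Rightarrow\varphi$ \emph{valid} if some program, given any state $t$, objects at $t$ for the free variables, and realisers of $\Gamma$ at $t$, yields a realiser of $\varphi$ at an extension of $t$.

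The rules of intuitionistic natural deduction preserve validity. To introduce $\to$ or $\forall$, return the program for the premise with the present context as a parameter. It works at later states by persistence. To eliminate $\lor$ or $\exists$, run the program for the major premise and pass its result to the program for the appropriate minor premise. For the other rules, run the programs for the premises in succession, each from the state left by the previous one, and then pair, project, tag or apply the results. Earlier results remain realisers by persistence.

\begin{lemma}\label{lem:truth}
Let $\varphi$ be negative. If $\varphi$ is realised at some state, then it is true. If it is true, then it is realised at every state by a real $r_\varphi$ that depends arithmetically on the parameters.
\end{lemma}

\begin{proof}
We prove both claims by simultaneous induction, first for arithmetic formulae and then for negative ones. Atoms and conjunctions are immediate. Disjunctions and existential quantifiers occur only in arithmetic formulae, where $r_\varphi$ can select the first true disjunct or the least witness.

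Let $r_{\psi\to\chi}$ return $r_\chi$ without changing the state. This works if the implication is true, since a realised $\psi$ is true. Conversely, a realiser of $\psi\to\chi$ can be applied to $r_\psi$ when $\psi$ is true, so $\chi$ is then realised and hence true. Universal quantifiers are treated in the same way, because all numbers and all reals are objects at every state.
\end{proof}

\begin{proposition}[$\ATR$]\label{prop:cm}
Each axiom of $\CM$ is valid.
\end{proposition}

\begin{proof}
The axioms (1) are covered by Lemma~\ref{lem:truth}. By the same lemma, realised equations between numbers or reals are true. So the equality axioms and (6) are realised by identity maps.

To decide $X\prec Y$ at $t$, pass to $t+X+Y$, after which the answer cannot change. To decide $X\in d$, call $d(t,X)$. If it yields $1$ at $u$, then $X\in d$ is realised at $u$. If it yields $0$, then $X\in d$ is realised at no extension of $u$. The other atoms are arithmetic.

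The following four schemes use Lemma~\ref{lem:iter}(a). In each case the iteration produces a table of realisers, all valid at its final state, and a universal number quantifier is realised by looking up this table.
\begin{itemize}
\item For induction, start with the realiser of $\varphi(0)$ and apply the realiser of the inductive step repeatedly.
\item For dependent choice, start with $X_0=X$. At step $n$, apply the realiser of the premise to $n$ and $X_n$, obtaining $X_{n+1}$ and a realiser of $\varphi(n,X_n,X_{n+1})$. Let $Z$ have slices $X_n$.
\item For numerical omniscience, apply the realiser of $\forall n\,(\varphi\lor\psi)$ to every $n$ in turn. If it always chooses $\varphi$, the table realises $\forall n\,\varphi$. Otherwise use the least $n$ at which it chooses $\psi$.
\item For comprehension on numbers, do the same with $\forall n\,(\varphi\lor\neg\varphi)$, and let $X$ be the set of $n$ at which $\varphi$ is chosen. The table realises $n\in X\to\varphi(n)$. If $\varphi(n)$ is realised at a later state, then $\neg\varphi(n)$ was not chosen, so $n\in X$.
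\end{itemize}

Finally, suppose that $t\Vdash a:\forall X\,(\varphi(X)\lor\neg\varphi(X))$. Let $d(v,X)$ call $a(v,X)$, keep the resulting state, and yield $1$ or $0$ according as $\varphi(X)$ or its negation is chosen. A later call cannot give the opposite answer, since both formulae would then be realised at one state. So $d$ is a third-order object at $t$. If $X\in d$ is realised at $v$, then calling $a(v,X)$ provides a realiser of $\varphi(X)$. If $\varphi(X)$ is realised at $v$, then every call from an extension of $v$ chooses $\varphi(X)$, so $X\in d$ is realised at $v$. This gives comprehension on reals.
\end{proof}

\subsection{Realisability of the well-ordering axioms}

In this subsection and the next we use the non-static variant.

\begin{proposition}\label{prop:gwo}
$\ATR$ proves that $\ax{W1}$, $\ax{W3}$ and $\ax{W4}$ are valid. $\BI$ proves the validity of each instance of $\ax{W2}$, and $\ATR+\DC$ proves it for the instance in $\GWOS$.
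\end{proposition}

\begin{proof}
Irreflexivity and transitivity hold in every state, and trichotomy is realised by passing to $t+X+Y$. For $\ax{W3}$, pass to $u=t+X$ and let $Z$ enumerate $|u|$. If $Y\prec X$ is realised at an extension of $u$, then $Y\in|u|$. So the arithmetic statement $\exists n\ Y=(Z)_n$ is true, and Lemma~\ref{lem:truth} realises it.

For $\ax{W4}$, suppose that $\WO(R)$ is realised at $t$. Then it is true. Diagonalise to obtain a real $D$ that is not the first component of any member of $|t|$, and put $(Z)_i=\tuple{D,\{i\}}$. Place these reals, for $i$ in the field of $R$, on top of $t$ in the order given by $R$. The result is a state at which $Z$ is a witness.

For $\ax{W2}$, let $a$ realise the progressiveness of $\varphi$ at $t$. Given $t'\sqsupseteq t$ and $X$, we must produce a realiser of $\varphi(X)$. Put $w=t'+X$. We apply Lemma~\ref{lem:iter}(c) along $<_w$, starting in state $w$, where $\mathcal P_Y$ says that $c_Y$ realises $\varphi(Y)$.

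Suppose that we have the table $(c_{Y'})_{Y'<_wY}$ at some extension of $w$. No later state adds a predecessor of $Y$. So looking up the table realises $\forall Y'\prec Y\,\varphi(Y')$. Applying $a$ to $Y$, and the result to this realiser, gives $c_Y$. This defines the step program. At the end of the iteration, we return $c_X$.

Now let $\varphi(Y)$ be $\exists Z\,\tuple{Y,Z}\in d$. To use Lemma~\ref{lem:iter}(b), we need a $\Pi^1_1$ invariant. When the step above has produced a witness $Z$ at a state $v$, we make the further call $d(v,\tuple{Y,Z})$, keep its resulting state, and record $c_Y=\tuple{Z,v}$. Let $\mathcal P_Y$ hold at $u$ if
\begin{quote}
$v$ is a state extending $w$, and every output of $d$ on $\tuple{v,\tuple{Y,Z}}$ has the form $\tuple{u',1}$ with $u'\sqsubseteq u$.
\end{quote}
This is $\Pi^1_1$ and persistent, and it holds after the further call. Since $d$ never revises an answer, it implies that $\tuple{Y,Z}\in d$ is realised at $u$. So the recorded table still supplies the realisers needed at later steps and at the end.
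\end{proof}

\subsection{Homogeneity}

A second-order formula cannot detect which initial segment of the well-ordering has been built. This is the reason why $\ax A$ holds.

\begin{lemma}\label{lem:hom}
If a second-order formula is realised at some state, then it is realised at every state.
\end{lemma}

\begin{proof}
Fix states $s$ and $s'$, and a countably infinite set $C$ of reals disjoint from both. Match $(|s'|\setminus|s|)\cup C$ with $(|s|\setminus|s'|)\cup C$, and fix all reals outside $|s|\cup|s'|\cup C$. This gives a bijection $h$, arithmetic in these parameters, from the reals outside $|s|$ to the reals outside $|s'|$.

For $t\sqsupseteq s$, let $\pi t$ consist of $s'$ followed by the image under $h$ of the part of $t$ above $s$. Define $\pi'$ in the opposite direction using $h^{-1}$. These maps are arithmetic, preserve $\sqsubseteq$, and are mutually inverse up to recoding of states.

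By induction on the second-order formula $\varphi$, we define arithmetic maps $F_\varphi$ and $F'_\varphi$ such that
\[t\sqsupseteq s\ \text{ and }\ t\Vdash a:\varphi\quad\Longrightarrow\quad\pi t\Vdash F_\varphi(a):\varphi,\]
and symmetrically for $\pi'$ and $F'_\varphi$. For atoms take the identity. For $\land$, $\lor$ and $\exists$, transform the component realisers and keep the tags and witnesses.

For $\psi\to\chi$, let $F_{\psi\to\chi}(a)$ be the following program. On $\tuple{t',b}$, it calls $a(\pi't',F'_\psi(b))$, obtains $c$ at $u$, and returns $\tuple{\pi u,F_\chi(c)}$. Suppose that $t'\sqsupseteq\pi t$ and $t'\Vdash b:\psi$. Then $\pi't'\sqsupseteq t$ and $\pi't'\Vdash F'_\psi(b):\psi$, so the call succeeds. Moreover, $\pi u\sqsupseteq t'$ and $\pi u\Vdash F_\chi(c):\chi$, as required. For $\forall$, do the same but pass $b$ unchanged.

Since $\pi s$ is a recoding of $s'$, the lemma follows.
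\end{proof}

\begin{proposition}[$\ATR$]\label{prop:an}
Each instance of $\ax A$ is valid.
\end{proposition}

\begin{proof}
Let $a$ realise $\forall X\,(\varphi(X)\lor\neg\varphi(X))$ at $t$. The statement that some output of $a$ on $\tuple{t,X}$ chooses the left disjunct is $\Sigma^1_1$. Let $T$ be its normal form tree, which depends arithmetically on $a$ and $t$.

If $T(X)$ has a path, then $\varphi(X)$ is realised at some state, and so at every state by Lemma~\ref{lem:hom}. If $T(X)$ has no path, then $\neg\varphi(X)$ is realised at some state, and the same lemma shows that $\varphi(X)$ is realised nowhere. Hence, at any state, $\neg\varphi(X)$ is realised exactly when the negative statement that $T(X)$ has no path is true. Lemma~\ref{lem:truth} now provides realisers for both implications, uniformly in $X$.
\end{proof}

\subsection{Exact strength}

\begin{fact*}[\cite{js,jkss}]
The ordinal of $\ATR$ is $\Gamma_{\varepsilon_0}$. The ordinal of $\ATR+\DC$ is $\varphi(1,\varepsilon_0,0)$, where $\varphi$ denotes the ternary Veblen function.
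\end{fact*}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The definable principles are provable by Corollary~\ref{cor:df}, and the lower bounds are Proposition~\ref{prop:lower}.

Conversely, take a derivation of a negative sentence in $\CM+\GWO+\ax{W4}+\ax A$. By Propositions~\ref{prop:cm}, \ref{prop:gwo} and~\ref{prop:an}, $\BI$ proves that each of its finitely many sequents is valid. So the conclusion is realised at some state, and it is true by Lemma~\ref{lem:truth}. If the derivation uses only $\GWOS$, the same argument takes place in $\ATR+\DC$.

The last assertion follows because $\CM+\GWO$ already has the ordinal of $\BI$ \cite{wang}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The lower bound follows from Corollary~\ref{cor:tr} and Lemma~\ref{lem:neg}. For the upper bound we use the static variant. By Propositions~\ref{prop:hb} and~\ref{prop:cm} and Lemma~\ref{lem:truth}, it suffices to show in $\ATR$ that $\LLPO$ is valid.

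Let $d_0$ and $d_1$ be third-order objects. There is only one state, so $\exists X\,X\in d_i$ is realised exactly when $d_i$ outputs the value $1$ on some real. This statement is $\Sigma^1_1$, so it is equivalent to the existence of a path through a tree $U_i$ that depends arithmetically on $d_i$.

If the hypothesis of $\LLPO$ is realised, then $U_0\otimes U_1$ has no path, so $R=\KB(U_0\otimes U_1)$ is a well-ordering. By Lemma~\ref{lem:rank}(b), at least one $U_i$ is $R$-bounded. The two hierarchies along $R$ exist and are unique, so a program can return the least such $i$. By Lemma~\ref{lem:rank}(a), this $U_i$ has no path. Hence anything realises $\neg\exists X\,X\in d_i$.
\end{proof}

\section{A concluding remark on choice without a well-ordering}

A conceptualist who wants to stay below $\Z$ has two options. One is to accept the global well-ordering and extend functionals in all definable spaces, separable or not. The other is to give up the well-ordering and extend functionals from all subspaces of separable spaces. Theorem~\ref{thm:C} shows that the two cannot be combined. In our models, the second option works because being inhabited is a $\Sigma^1_1$ property of a third-order object. Under the first, being inhabited at some later state involves a quantifier over well-orderings.

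We have not determined the strength of $\CM+\HB$ or $\CM+\CT$ without any well-ordering axiom. Corollary~\ref{cor:tr} gives the lower bound $\Gamma_{\varepsilon_0}$, but we do not know whether either theory proves $\LPO$. In a model refuting $\LPO$, the solutions of compactness problems would have to be closed under further compactness problems, yet never allow a witness to be isolated from an arbitrary set. A related separation in set theory is very recent: Zapletal \cite{zapletal} has shown that the prime ideal theorem with dependent choice does not imply the existence of a Vitali set, and hence does not well-order the reals.

\end{document}
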